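\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bigast}{\mathop{\raisebox{-.35ex}{\LARGE$\ast$}}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
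\theoremstyle{definition}
\newtheorem{mydef}[lem]{Definition}

\title[Cubic del Pezzo fibrations]{Free product quotients for cubic del Pezzo fibrations without the Sarkisov program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc and Yasinsky showed that the group of birational transformations of a complex del Pezzo fibration of degree $3$ maps onto a free product of infinitely many groups of order $2$. We give a proof that uses neither the Minimal Model Program, nor the Sarkisov program, nor the boundedness of Fano varieties. It rests on a convexity argument and on one estimate for Weierstrass equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quotients of Cremona groups}
For a complex variety $X$, let $\Bir(X)$ be its group of birational transformations. S.~Cantat and S.~Lamy proved that $\Bir(\PP^2)$ is not simple \cite{CL}. The same statement for $\Bir(\PP^n)$ with $n\ge3$ is due to J.~Blanc, S.~Lamy and S.~Zimmermann \cite{BLZ}. Following \cite{LZ}, they factor birational maps into Sarkisov links, keep track of certain links, and check that the result is compatible with all relations between links. This method was developed further in \cite{BY,Zikas,BSY}. The motivic invariants of H.-Y.~Lin and E.~Shinder \cite{LS} provide another source of quotients, but they vanish on $\Bir(X)$ when $X$ is a rationally connected complex threefold.

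\subsection{Cubic del Pezzo fibrations}
A \emph{del Pezzo fibration of degree $3$} is a Mori fibre space over a curve whose general fibre is a cubic surface. Our purpose is to give a simpler proof of the main theorem of \cite{BY}.

\begin{maintheorem}[Blanc--Yasinsky]\label{thm:A}
Let $\pi\colon X\to B$ be any complex del Pezzo fibration of degree $3$ over a curve. Then there is a group homomorphism
\[
\rho\colon\Bir(X)\longrightarrow\bigast_{\NN}\ZZ/2
\]
which is already surjective on $\Bir(X/B)=\{g\in\Bir(X)\mid\pi g=\pi\}$.
\end{maintheorem}

The proof in \cite{BY}, which is the only one we know of, depends on the Sarkisov program \cite{HM} and the description of its relations \cite{Kal,BLZ}, and hence on the Minimal Model Program. It also uses the boundedness of weak Fano threefolds and the classification of links between surfaces over a perfect field. None of these is needed here. Besides resolution of singularities, we only quote the three classical facts listed in \S\ref{sec:notation}.

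The construction also gives information on the kernel.

\begin{maintheorem}\label{thm:B}
One can choose $\rho$ in Theorem~\ref{thm:A} so that $\rho(g)=1$ whenever $g$ permutes the fibres of a dominant rational map from $X$ to a surface whose general fibres are rational curves.
\end{maintheorem}

A general divisor of bidegree $(1,3)$ in $\PP^1\times\PP^3$ is rational, so both theorems apply to $\Bir(\PP^3)$. Thus this group is not simple, and it is not generated by maps preserving fibrations into rational curves. For maps acting trivially on the base of the fibration, the last statement is the main application given in \cite{BY}.

\subsection{The strategy of the proof and the key statement}
The group $\Bir(X)$ acts on the cone of big, base-point-free divisors on all models of $X$. On this cone we consider the degree on the cubic surfaces, together with all its translates under $\Bir(X)$. For a Bertini involution $\iota$ of the generic fibre, the degree and its translate by $\iota$ agree on a hyperplane. We find involutions for which, at \emph{every} point of the cone on this hyperplane, all other translates of the degree are strictly larger. Such hyperplanes, which we call walls, cannot meet inside the cone. Listing the walls crossed by the segment from $M$ to $gM$ then defines $\rho(g)$.

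Walls are provided by the next result. Here $\kk=\CC(B)$, and the index $\kk$ denotes restriction to the generic fibre over $B$.

\begin{maintheorem}\label{thm:C}
Let $X/B$ be as in Theorem~\ref{thm:A}, with $B$ projective, and let $m\ge1$ be an integer. There is a closed point of degree $2$ on $X_\kk$ whose blow-up $V$ is a del Pezzo surface of degree $1$ with the following property.

Let $Z\to X$ be a birational morphism from a smooth projective threefold which induces a morphism $\sigma\colon Z_\kk\to V$. Let $M$ be a big, base-point-free divisor on $Z$ with $\sigma_*M_\kk\sim-dK_V$. Then
\[
dK_Z+M\sim dmF+R,
\]
where $F$ is a general fibre of $Z/B$, and $R$ is an effective divisor whose support contains all curves contracted by $\sigma$.
\end{maintheorem}

Walls are studied in Section~\ref{sec:walls}, Theorem~\ref{thm:C} is proved in Section~\ref{sec:adjoint}, and Theorems~\ref{thm:A} and~\ref{thm:B} follow in Section~\ref{sec:image}. We make essential use of the freedom to choose the involutions. In particular, we do not reprove the intermediate result of \cite{BY} that treats all Bertini links of large genus at once.

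\subsection{Origin of the ideas}
The use of Bertini involutions centred at complicated $2$-sections comes from \cite{BCDP,BY}. The disjointness of walls plays the role that the analysis of relations involving Bertini links plays in \cite{LZ,BY}, and the picture of a link as a wall in a cone of divisors underlies \cite{HM,Kal}. Minimising the degree over an orbit is the Voronoi construction, applied to $\Bir(\PP^2)$ by A.~Lonjou \cite{Lon}. Reading a word from the hyperplanes crossed by a path is standard in geometric group theory; see \cite{GLU} for an application to Cremona groups. Proposition~\ref{prop:bertini} is a Noether--Fano argument as in \cite{Manin}. Theorem~\ref{thm:C} is modelled on A.~Pukhlikov's theorem that smooth del Pezzo fibrations of degree $1$ which are sufficiently twisted over the base are birationally rigid \cite{Puk}. We have no control over the degenerate fibres of $X/B$, and our proof is different from his.

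\section{Preliminaries on degrees and walls}\label{sec:walls}

\subsection{Notation and conventions}\label{sec:notation}
We put $G=\Bir(X)$, $S=X_\kk$ and $H=-K_S$. We use only that $S$ is a smooth cubic surface of Picard rank $1$ over $\kk$. After compactifying and resolving singularities, we may therefore assume that $X$ and $B$ are smooth and projective. A \emph{model} is a birational morphism $p\colon Z\to X$ with $Z$ smooth and projective. Pull-backs of $H$ are again written $H$.

We quote the following facts.
\begin{enumerate}
\item[(F1)] The set $S(\kk)$ is Zariski dense in $S$. Indeed, it is non-empty by Tsen's theorem, and a smooth cubic surface with a rational point is unirational \cite{Kol02}.
\item[(F2)] The blow-up of $S$ at a rational point lying on none of the $27$ lines is a double plane branched along a smooth quartic. The anticanonical ring of a del Pezzo surface $V$ of degree $1$ over $\kk$ has generators $u_0,u_1,x,y$ of degrees $1,1,2,3$ and one relation
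\begin{equation}\label{eq:W}
y^2=x^3+a(u_0,u_1)\,x+b(u_0,u_1).
\end{equation}
The \emph{Bertini involution} $y\mapsto-y$ acts as $-1$ on $K_V^\perp\subset\Pic(V)$. See \cite[III.3]{Kol96} and \cite[Chapter 8]{Dol}.
\item[(F3)] The dual of a smooth plane quartic without hyperflexes is an irreducible curve of degree $12$ whose singularities are nodes and ordinary cusps \cite[\S1.2]{Dol}.
\end{enumerate}

\subsection{Degree functions}
Let $\cP$ be the direct limit of the groups $\Pic(Z)$ over all models, under pull-back. Let $\cC\subset\cP$ be the set of classes of big, base-point-free divisors. It is closed under addition and generates $\cP$. The group $G$ acts on $\cP$ and preserves $\cC$: if $M$ is a divisor on a model $p\colon Z\to X$ such that $q=gp$ is a morphism, then $gM$ is the same divisor on the model $q\colon Z\to X$.

For $g\in G$ we define an additive function on $\cP$ by
\[
f_g(M)=(gM)_\kk\cdot H.
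\]
With $p$ and $q$ as above, let $\gamma_g\subset Z$ be the preimage under $q$ of a general hyperplane section of a general fibre of $\pi$. That section avoids the indeterminacy locus of $q^{-1}$, which has codimension at least $2$. So the curves $\gamma_g$ have genus $1$, they cover a dense subset of $Z$, and
\begin{equation}\label{eq:gamma}
M\cdot\gamma_g=f_g(M),\qquad K_Z\cdot\gamma_g=q^*K_X\cdot\gamma_g=-3.
\end{equation}
In particular $f_g$ takes positive integer values on $\cC$. Let $\cF$ be the set of all functions $f_g$, and for $M\in\cC$ put
\[
\mu(M)=\min_{f\in\cF}f(M).
\]
The function $\mu$ is $G$-invariant. We say that $f\in\cF$ is \emph{minimal at $M$} if $f(M)=\mu(M)$.

\subsection{Walls}

\begin{mydef}
A \emph{wall} is a non-empty set $W=\{M\in\cC\mid f(M)=f'(M)\}$, where $f,f'\in\cF$ are distinct, such that at every $M\in W$ the minimal functions are exactly $f$ and $f'$.
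\end{mydef}

Any point of a wall determines the pair $\{f,f'\}$, so \emph{distinct walls are disjoint}. The group $G$ permutes the walls.

Fix a set $I$ of $G$-orbits of walls. In this subsection we consider only walls from these orbits. The \emph{letter} of a wall is the generator of $\bigast_I\ZZ/2$ indexed by its orbit. A class in $\cC$ is \emph{regular} if it lies on no wall. For $M,M'\in\cC$, we view the functions $f\in\cF$ as affine functions on the segment $(1-r)M+rM'$, $0\le r\le1$. Rational points of the segment become elements of $\cC$ after clearing denominators, so it makes sense to say that they lie on a wall. The same applies to triangles.

\begin{lem}\label{lem:finite}
The segment between two regular classes $M,M'$ meets only finitely many walls.
\end{lem}

\begin{proof}
A wall meeting the segment does so at a single rational parameter $r\in(0,1)$, and different walls give different parameters. Name its two functions $f^-,f^+$ so that $f^-(M)<f^+(M)$. Then $f^+(M')<f^-(M')$.

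Take two walls, met at $r_1<r_2$. The affine function $f_2^--f_1^+$ is non-negative at $r_1$ and non-positive at $r_2$. Hence it is non-negative at $M$ and non-positive at $M'$, and so
\[
f_1^-(M)<f_2^-(M),\qquad f_2^+(M')<f_1^+(M').
\]
These numbers are positive integers. Thus each wall has finitely many predecessors and finitely many successors along the segment.
\end{proof}

For regular $M,M'$, let $\langle M,M'\rangle\in\bigast_I\ZZ/2$ be the product of the letters of the walls met, in order, on the way from $M$ to $M'$. By construction $\langle gM,gM'\rangle=\langle M,M'\rangle$ for all $g\in G$.

\begin{prop}\label{prop:hom}
For regular $M_1,M_2,M_3$ we have $\langle M_1,M_2\rangle\langle M_2,M_3\rangle=\langle M_1,M_3\rangle$. Consequently, for regular $M_0$, the map $g\mapsto\langle M_0,gM_0\rangle$ is a homomorphism $G\to\bigast_I\ZZ/2$.
\end{prop}

\begin{proof}
Consider an abstract triangle with vertices $M_1,M_2,M_3$. A wall that meets it traces a chord with rational endpoints, which cuts off one vertex. There are finitely many chords by Lemma~\ref{lem:finite}. They are pairwise disjoint, since two chords with a common point would have a rational common point. Let $w_i$ be the product of the letters of the chords cutting off $M_i$, starting from the one nearest to $M_i$. Then $\langle M_i,M_j\rangle=w_iw_j^{-1}$, which gives the first claim. The second follows from $\langle gM_0,gg'M_0\rangle=\langle M_0,g'M_0\rangle$.
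\end{proof}

\subsection{Main example: Bertini walls}
We now explain how Theorem~\ref{thm:C} produces walls.

\begin{prop}\label{prop:bertini}
Let $V$ be as in Theorem~\ref{thm:C}, and let $\iota\in\Bir(X/B)$ be induced by its Bertini involution. Then $W=\{M\in\cC\mid f_\id(M)=f_\iota(M)\}$ is a wall. Theorem~\ref{thm:C} applies to every $M\in W$, with $d=\mu(M)/3$.
\end{prop}

\begin{proof}
The lattice $\Pic(V)$ has rank $2$, and $K_V^2=1$, $H^2=-H\cdot K_V=3$. The class $e=H+3K_V$ spans $K_V^\perp$ over $\mathbb Q$, and
\[
e^2=-6,\qquad H=-3K_V+e,\qquad\iota^*H=-3K_V-e.
\]
On a model $p\colon Z\to X$ with a morphism $\sigma\colon Z_\kk\to V$, we thus have $f_\id(M)-f_\iota(M)=2\,\sigma_*M_\kk\cdot e$. Hence $f_\id\ne f_\iota$, and each $M\in W$ satisfies $\sigma_*M_\kk\sim-dK_V$ for an integer $d$, with $f_\id(M)=3d$. The set $W$ is non-empty, as it contains $M+\iota M$ for every $M\in\cC$.

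Let $M\in W$ and $g\in G$, and choose the model so that $q=gp$ is also a morphism. Theorem~\ref{thm:C} and \eqref{eq:gamma} give
\[
f_g(M)-3d=(dK_Z+M)\cdot\gamma_g=dm\,F\cdot\gamma_g+R\cdot\gamma_g\ge0.
\]
So $\mu(M)=3d$. It remains to show that equality forces $f_g\in\{f_\id,f_\iota\}$.

If equality holds, then $\gamma_g$ has intersection number zero with $F$ and with every component of $R$. In particular, $\pi p$ contracts the curves $\gamma_g$. On a general fibre of $\pi q$ these curves cover a dense subset and meet each other. Hence $\pi p$ and $\pi q$ have the same general fibres. It follows that intersecting with $\gamma_g$ is the same as intersecting on $Z_\kk$ with $H'=(-q^*K_X)_\kk$, and this persists on higher models.

The class $H'$ is orthogonal to all curves contracted by $\sigma$, so it comes from $V$. By \eqref{eq:gamma} we have $H'^2=-H'\cdot K_V=3$. Thus $H'+3K_V$ is a class of square $-6$ in $K_V^\perp$, and so equals $\pm e$. This means that $H'=H$ or $H'=\iota^*H$.
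\end{proof}

\section{Adjoint divisors on Bertini walls}\label{sec:adjoint}

In this section we prove Theorem~\ref{thm:C} by writing down a section of $dK_Z+M$. We first choose $V$ so that the discriminant $\Delta=4a^3+27b^2$ of \eqref{eq:W} has mild singularities, and then bound the poles of the section.

\subsection{Equations of plane sections}
Each of the $27$ lines of $S$ lies in two planes whose residual conic meets the line in a single point. By (F1) we can fix $o\in S(\kk)$ outside all these planes, such that the tangent plane section at $o$ has an ordinary node at $o$.

Projection from $o$ presents the blow-up of $S$ at $o$ as a double cover $z^2=\mathsf q$ of $\PP^2_\kk$, branched along a smooth quartic $Q$. The preimage of a line is reducible in two cases: it consists of a line and a conic of $S$, or of the exceptional curve and the tangent section. By the choice of $o$, the two components are always transversal. So $Q$ has no hyperflex.

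Let $\Pi$ be the dual of the complex plane $\PP^2$, so that $\Pi_\kk$ parametrises the planes through $o$. A general line $\Lambda\subset\Pi_\kk$ is a pencil of planes whose axis meets $S$ transversally, in $o$ and in a subscheme $\Gamma$ of length $2$. This $\Gamma$ is the fibre of the double cover over the point dual to $\Lambda$. Let $V_\Lambda$ be the blow-up of $S$ along $\Gamma$. Its anticanonical curves are the plane sections in $\Lambda$. They are geometrically integral and have self-intersection $1$, so $V_\Lambda$ is a del Pezzo surface of degree $1$.

\begin{lem}\label{lem:forms}
There are forms $\mathsf a,\mathsf b$ of degrees $4,6$ on $\Pi_\kk$ such that, for general $\Lambda$, the surface $V_\Lambda$ has equation \eqref{eq:W} with $a=\mathsf a|_\Lambda$ and $b=\mathsf b|_\Lambda$. The form $\mathsf D=4\mathsf a^3+27\mathsf b^2$ defines a reduced curve with only nodes and ordinary cusps.
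\end{lem}

\begin{proof}
The generic plane section through $o$, with origin $o$, is an elliptic curve over the function field of $\Pi_\kk$. By unique factorisation, it has a short Weierstrass equation given by forms $\mathsf a,\mathsf b$ of degrees $4k,6k$ which is minimal: no non-constant form $r$ satisfies $r^4\mid\mathsf a$ and $r^6\mid\mathsf b$. The restriction to a general line $\Lambda$ is still minimal. An equation \eqref{eq:W} of $V_\Lambda$ defines the same elliptic curve over $\kk(\Lambda)$, and it is minimal because $V_\Lambda$ is smooth. Hence $k=1$, and the two equations agree after rescaling $x,y$ by elements of $\kk^*$.

The form $\mathsf D$ is non-zero of degree $12$. On a general $\Lambda$ it vanishes at the singular plane sections, that is, at the lines tangent to $Q$. So it is the equation of the dual curve of $Q$, and (F3) applies.
\end{proof}

\subsection{Twisting over the base}
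Put $\Sigma=B\times\PP^1$, with coordinates $[u_0:u_1]$ on the second factor. Given a curve on $\Sigma$ and a closed point of $\Sigma$, we write $\mathfrak m$ for the maximal ideal of the point, and $J$ for the ideal generated by a local equation of the curve and its two partial derivatives.

\begin{lem}\label{lem:twist}
There is an effective divisor $C=\sum c_\beta\beta$ on $B$ with the following property. For suitable effective divisors $N=\sum\nu_\beta\beta$ of arbitrarily large degree, there is a closed point of degree $2$ on $S$ whose blow-up is a del Pezzo surface \eqref{eq:W} such that, for every $\beta\in B$ with local parameter $t$:
\begin{enumerate}
\item the coefficients of $t^{4\nu_\beta}a$ and $t^{6\nu_\beta}b$ are regular at $\beta$;
\item the curve $t^{12\nu_\beta}\Delta=0$ satisfies $t^{c_\beta}\mathfrak m^2\subset J$ at every point of $\Sigma$ over $\beta$.
\end{enumerate}
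\end{lem}

\begin{proof}
Fix an effective divisor $A=\sum\alpha_\beta\beta$ such that the poles of the coefficients of $\mathsf a$ and $\mathsf b$ are bounded by $4A$ and $6A$. Fix a dense open set $U\subset B$, disjoint from $A$, over which $\mathsf q$ has regular coefficients and defines a smooth family of quartics. Let $\mathcal D\subset U\times\Pi$ be the surface $\mathsf D=0$. By Lemma~\ref{lem:forms}, after shrinking $U$, the surface $\mathcal D$ is at each of its singular points analytically the product of a disc with a node or an ordinary cusp.

Put $c_\beta=0$ for $\beta\in U$. For $\beta\notin U$, consider the discriminant of the binary form $t^{12\alpha_\beta}\mathsf D(u_0\mathbf p+u_1\mathbf p')$. It is a non-zero polynomial in the vectors $\mathbf p,\mathbf p'$ with coefficients in $\cO_{B,\beta}$. Let $c_\beta$ be the least order at $\beta$ of these coefficients. This defines $C$.

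Now take any effective very ample divisor $A'$ on $B$, and put $N=A+A'$. Three general sections of $\cO(A')\boxtimes\cO(1)$ have no common zero on $\Sigma$. They define a morphism
\[
\phi=u_0\mathbf p+u_1\mathbf p'\colon\Sigma\to\Pi,\qquad\mathbf p,\mathbf p'\in H^0(B,A')^3\subset\kk^3,
\]
which embeds every fibre of $\Sigma/B$ as a line. Compose $\phi$ with a general element of $\GL_3(\CC)$. As $\GL_3(\CC)$ is Zariski dense in $\GL_{3,\kk}$, the image $\Lambda$ of the generic fibre is then general in the sense of Lemma~\ref{lem:forms}. The forms $a=\mathsf a(\phi)$ and $b=\mathsf b(\phi)$ define $V_\Lambda$ and satisfy (1).

We check (2) over $U$. The map $\GL_3\times\Sigma\to B\times\Pi$, $(g,\beta,u)\mapsto(\beta,g\phi(\beta,u))$, is smooth. By generic smoothness, our general translate is transversal to the smooth locus of $\mathcal D$ and to its singular curve. So over $U$ the curve in (2) has only nodes and ordinary cusps, and $\mathfrak m^2\subset J$ at every point.

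At each of the finitely many $\beta\notin U$, the restriction of $\phi$ to the fibre is a general parametrised line. Hence the discriminant of the binary form $t^{12\nu_\beta}\Delta$ has order exactly $c_\beta$. Up to a constant, this discriminant is the resultant of the derivatives in $u_0$ and $u_1$, so it lies in $J$. Thus $t^{c_\beta}\in J$.

It remains to see that $\Gamma$ is a single closed point, that is, $\mathsf q(\mathbf p\wedge\mathbf p')$ is not a square in $\kk$. The graph of $\mathbf p\wedge\mathbf p'\colon B\to\PP^2$ has intersection number at least $8\deg A'>0$ with the closure of $Q$ in $B\times\PP^2$. Being a general translate, it meets this surface transversally and only over $U$. So $\mathsf q(\mathbf p\wedge\mathbf p')$ has odd order at some point of $B$.
\end{proof}

\subsection{An estimate along vertical divisors}
Let $E$ be a prime divisor on a model $Z$, and put $v=\ord_E$. For a rational $i$-form $\alpha$, let $w(\alpha)$ be its order along $E$ as a section of $\Omega^i_Z(\log E)$. For a rational function $z$ we have
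\[
w(z\alpha)=v(z)+w(\alpha),\qquad w(\dd z)\ge v(z),\qquad w(\alpha\wedge\alpha')\ge w(\alpha)+w(\alpha').
\]
For a $3$-form, $w(\alpha)=\ord_E(\alpha)+1$. If $P$ is a polynomial with coefficients in $\CC(X)$, we write $\bar v(P)$ for the least valuation of a coefficient.

The next lemma is a variant of the familiar fact that a divisor of multiplicity at most $1$ on a smooth variety is canonical.

\begin{lem}\label{lem:poly}
Let $\CC\subset L\subset\CC(X)$ be a subfield, and let $\alpha$ be a rational form with $\alpha\wedge\dd l=0$ for all $l\in L$. Let $z\in\CC(X)$ satisfy $v(z)\ge0$ and $\alpha\wedge\dd z\ne0$, and put $\varepsilon=w(\alpha\wedge\dd z)-w(\alpha)\ge0$. Then every non-zero polynomial $P$ over $L$ of degree at most $n$ satisfies
\[
v(P(z))\le\bar v(P)+n\varepsilon.
\]
\end{lem}

\begin{proof}
We may assume that $\bar v(P)=0$. The identity $\alpha\wedge\dd(P(z))=P'(z)\,\alpha\wedge\dd z$ gives $v(P(z))\le v(P'(z))+\varepsilon$. By induction, $v(P(z))\le v(P^{(i)}(z))+i\varepsilon$ for all $i$. Take for $i$ the largest index of a coefficient of valuation $0$. Then $v(P^{(i)}(z))=0$.
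\end{proof}

Suppose now that $\CC(X)=\kk(u,x,y)$, where $y^2=x^3+ax+b$ and $a,b\in\kk[u]$. Give $u,x,y$ the weights $1,2,3$. The monomials $x^iy^j$ with $j\le1$ have distinct weights and form a basis of $\kk[u,x,y]$ over $\kk[u]$. The \emph{leading coefficient} of a non-zero element is its coefficient $\lambda\in\kk[u]$ at the monomial of largest weight that occurs.

\begin{prop}\label{prop:local}
Let $E$ lie over a point $\beta\in B$ with local parameter $t$, and let $a,b\in\cO_{B,\beta}[u]$. Assume that $v\ge0$ on the local ring of $B\times\mathbb A^1$ at $(\beta,0)$, and that in this ring
\[
t^c(t,u)^2\subset J=(\Delta,\partial_t\Delta,\partial_u\Delta)
\]
for an integer $c\ge0$. Put
\[
\Omega=\frac{\dd t\wedge\dd u\wedge\dd x}{2y},\qquad\kappa=\ord_E(\Omega)+c\,v(t).
\]
Let $s\in\kk[u,x,y]$ be non-zero, of weighted degree at most $d$ when written in the above basis, with leading coefficient $\lambda$. Then $v(s)\le\bar v(\lambda)+d\kappa$.
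\end{prop}

\begin{proof}
Write $\xi=\dd t\wedge\dd u$ and $h=3x^2+a$, so that
\begin{equation}\label{eq:der}
\xi\wedge\dd x=2y\,\Omega,\qquad\xi\wedge\dd y=h\,\Omega,\qquad\xi\wedge\dd h=12xy\,\Omega.
\end{equation}
Put $\tau=v(t)\ge1$, $\tau_0=\min(v(t),v(u))$ and $\delta=w(\xi)-w(\Omega)$. Then
\begin{equation}\label{eq:basic}
\kappa=w(\xi)-\delta-1+c\tau,\qquad w(\xi)>\tau_0\ge0,\qquad v(J)\le c\tau+2\tau_0.
\end{equation}
Let $n$ be the weight of the leading monomial of $s$, so that $\deg\lambda\le d-n$. It suffices to prove the two inequalities
\[
v(\lambda(u))\le\bar v(\lambda)+(d-n)\kappa,\qquad v(s)\le v(\lambda(u))+n\kappa.
\]

\emph{The first inequality.} We claim that $\delta<(c+1)\tau$, and may assume that $\delta>0$. By \eqref{eq:der},
\[
v(y)\ge v(x)+\delta,\qquad v(h)\ge v(y)+\delta,\qquad v(x)+v(y)\ge v(h)+\delta.
\]
The last two inequalities give $v(x)\ge2\delta$. It follows that $v(y)\ge3\delta$ and $v(h)\ge4\delta$, and hence $v(a)\ge4\delta$ and $v(b)\ge6\delta$. Since $J\subset(a^2,b)$, we get $6\delta\le v(J)\le(c+2)\tau$, which proves the claim.

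As all these numbers are integers, the claim gives $w(\xi)-w(\dd t)\le w(\xi)-\tau\le\kappa$. Now apply Lemma~\ref{lem:poly} with $L=\kk$, $\alpha=\dd t$ and $z=u$.

\emph{The second inequality.} Let $L=\kk(u)$, and let $\cO\subset L$ be the valuation ring of $v|_L$. Dividing $s$ by a coefficient of least valuation, we obtain an element $s_0$ of the ring $\cO[x,y]\subset\CC(X)$ which is non-zero modulo the maximal ideal of $\cO$. We have $v(s)\le v(\lambda(u))+v(s_0)$, so we must show that $v(s_0)\le n\kappa$.

For $z\in\{x,y\}$, the ring $\cO[x,y]$ is free over $\cO[z]$. Let $P_z(z)\in\cO[z]$ be the norm of $s_0$; it is divisible by $s_0$ in $\cO[x,y]$. The polynomial $P_z$ has degree $n$, the number of zeros of $s_0$ on the affine cubic over $L$. Moreover $\bar v(P_z)=0$, because the reduction of a Weierstrass cubic is integral, so that multiplication by $s_0$ remains injective after reduction. We apply Lemma~\ref{lem:poly} with $\alpha=\xi$, in two cases.

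Suppose first that $v(x)\ge0$. Then $v\ge0$ on $\cO[x,y]$, so $v(s_0)\le v(P_z(z))$ for both choices of $z$. By \eqref{eq:der} and the lemma,
\[
v(s_0)\le n(j-\delta),\qquad\text{where }j=\min(v(y),v(h)).
\]
Substituting $a=h-3x^2$ and $b=y^2-hx+2x^3$ in $\Delta$, we find
\[
\Delta=4h^3-36h^2x^2+27(y^2-hx)^2+108x^3y^2,
\]
so $2j\le v(\Delta)$. The identities $\dd t\wedge\dd\Delta=(\partial_u\Delta)\xi$ and $\dd\Delta\wedge\dd u=(\partial_t\Delta)\xi$ give $v(J)\ge v(\Delta)+\tau_0-w(\xi)$. With \eqref{eq:basic}, this yields
\[
2j\le w(\xi)+\tau_0+c\tau<2\bigl(w(\xi)+c\tau\bigr).
\]
Thus $j\le w(\xi)+c\tau-1$, that is, $j-\delta\le\kappa$.

Suppose now that $v(x)<0$. Then $v(x)=-2k$ and $v(y)=-3k$ for some $k>0$. We have $P_x(x)=s_0(x,y)\,s_0(x,-y)$ and $v(s_0(x,-y))\ge-nk$. Apply the lemma to $z=1/x$, for which $\varepsilon=k-\delta$, and to $x^{-n}P_x(x)$ as a polynomial in $1/x$. We obtain $v(P_x(x))\le-2nk+n(k-\delta)$. Hence $v(s_0)\le-n\delta\le n\kappa$, by \eqref{eq:basic}.
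\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Fix a non-zero rational $1$-form $\eta$ on $B$, with divisor $K_B$. Apply Lemma~\ref{lem:twist} with $N$ so large that $\deg(K_B+N-C)\ge m+\mathbf g(B)$, where $\mathbf g(B)$ is the genus of $B$. Let $V$ be the resulting surface.

Let $Z$ and $M$ be as in the theorem, and take $D\in|M|$. The curve $D_V=\sigma_*D_\kk$ is given by a form $s(u_0,u_1,x,y)$ of degree $d$, at most linear in $y$. Scale $s$ so that one of the coefficients of its leading coefficient $\lambda$ equals $1$. In the chart $u_0=1$, $u_1=u$, put
\[
\omega=\frac{\dd u\wedge\dd x}{2y},\qquad\Theta=\frac{(\eta\wedge\omega)^{\otimes d}}{s}.
\]
So $\Theta$ is a rational section of $dK_Z$. We compute its divisor.

\emph{Horizontal components.} The $2$-form $\omega$ on $V$ has divisor $-\{u_0=0\}$, so $\omega^{\otimes d}/s$ has divisor $-D_V$. Over $\bar\kk$, the morphism $\sigma$ is a sequence of blow-ups of points. Let $E_i$ be the total transforms of the exceptional curves, and write $D_\kk=\sigma^*D_V-\sum m_iE_i$. Then
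\[
(\Div\Theta+D)_\kk=\sum(d-m_i)E_i.
\]
Since $M$ is big and base-point-free, $0<M_\kk^2=d^2-\sum m_i^2$. Hence all coefficients $d-m_i$ are positive.

\emph{Vertical components.} Let $E\subset Z$ be a prime divisor over $\beta\in B$, let $t$ be a local parameter at $\beta$, and put $v=\ord_E$ and $\nu=\nu_\beta$. A substitution from $\SL_2(\CC)$ in $(u_0,u_1)$ changes neither $\Theta$ nor $\bar v(\lambda)\le0$. So we may assume that the centre of $v$ on $\Sigma$ contains the point $(\beta,u=0)$.

By Lemma~\ref{lem:twist}, Proposition~\ref{prop:local} applies to the coordinates $(u,t^{2\nu}x,t^{3\nu}y)$, with $c=c_\beta$. In these coordinates $\Omega=t^{-\nu}\dd t\wedge\omega$, and the leading coefficient of $s$ is $\lambda$ times a non-positive power of $t$. Therefore
\[
v(s)\le d\bigl(\ord_E(\dd t\wedge\omega)-(\nu_\beta-c_\beta)\,v(t)\bigr).
\]
This says that $\ord_E\Theta$ is at least the coefficient of $E$ in the pull-back of $d(K_B+N-C)$.

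Altogether, $\Div\Theta+D$ is the sum of this pull-back and an effective divisor containing all curves contracted by $\sigma$. By Riemann--Roch, $K_B+N-C-m\beta$ is linearly equivalent to an effective divisor for every $\beta\in B$. The theorem follows.\qed

\section{Image and kernel of the homomorphism}\label{sec:image}

\subsection{Proof of Theorem \ref{thm:A}}
For $M\in\cC$, represented on a model $Z$, put
\[
h(M)=h^0\bigl(Z,\mu(M)K_Z+3M\bigr).
\]
This does not depend on the model, since the relative canonical divisor of a birational morphism between smooth varieties is effective and exceptional. So $h$ is $G$-invariant. The real number $\inf_{M\in W}h(M)/\mu(M)$ therefore depends only on the orbit of a wall $W$.

Let $W$ be the wall obtained from Theorem~\ref{thm:C} and Proposition~\ref{prop:bertini} for a given $m$. For $M\in W$ we have
\begin{equation}\label{eq:h}
h(M)\ge h^0\bigl(Z,m\mu(M)F\bigr)\ge m\mu(M)-\mathbf g(B).
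\end{equation}
So the infimum is at least $m-\mathbf g(B)$. As $m$ is arbitrary, there are Bertini involutions $\iota_1,\iota_2,\ldots\in\Bir(X/B)$ whose walls $W_1,W_2,\ldots$ lie in pairwise distinct orbits. Let $I$ be the set of these orbits.

Take $M_1\in W_1$ and $M_2\in W_2$, and put $M_0=M_1+M_2$. The function $f_\id$ is the only one that is minimal at both $M_1$ and $M_2$. Hence it is the only minimal function at $M_0$, and $M_0$ is regular. Proposition~\ref{prop:hom} gives a homomorphism
\[
\rho\colon G\to\bigast_I\ZZ/2,\qquad\rho(g)=\langle M_0,gM_0\rangle.
\]

The midpoint of the segment from $M_0$ to $\iota_iM_0$ lies on $W_i$, so $f_\id$ is minimal there. By linearity, $f_\id$ is the only minimal function at every earlier point of the segment, so no such point lies on a wall. The involution $\iota_i$ exchanges the two halves of the segment. Thus $W_i$ is the only wall met, and $\rho(\iota_i)$ is the $i$-th generator. This shows that $\rho$ is surjective on $\Bir(X/B)$.\qed

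\subsection{Proof of Theorem \ref{thm:B}}
We keep the same $\rho$. Let $g$ permute the fibres of $\psi\colon X\dashrightarrow T$, where $T$ is a projective surface and the general fibres are rational curves. On a model $Z$ where $\psi$ is a morphism, let $\ell(M)$ be the degree of $M$ on a general fibre. This defines an additive function on $\cP$ with $\ell(gM)=\ell(M)$. On the walls from $I$ we have $h(M)>0$, by the first inequality in \eqref{eq:h}. Since $K_Z$ has degree $-2$ on a general fibre of $\psi$, it follows that
\begin{equation}\label{eq:l}
2\mu(M)\le3\ell(M)\quad\text{on every wall from }I.
\end{equation}

Let $L\in\cP$ be the pull-back of a very ample divisor on $T$. Then $\ell(L)=0$. On the other hand $f(L)\ge1$ for all $f\in\cF$, because $\psi$ cannot contract a covering family of curves of genus $1$. Take an integer $k>3\ell(M_0)/2$ and put $M=M_0+kL\in\cC$. Every $f\in\cF$ is at least $k$ at $M$ and at $gM$, and hence on the segment between them, while $\ell$ is constantly equal to $\ell(M_0)$ there. By \eqref{eq:l}, this segment meets no wall from $I$. Therefore
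\[
\rho(g)=\langle M_0,M\rangle\langle M,gM\rangle\langle gM,gM_0\rangle=\langle M_0,M\rangle\langle M,M_0\rangle=1,
\]
as required.\qed

\end{document}
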